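# On the light-front scalar Yukawa model and its Fock space truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the mass operator of the quenched scalar Yukawa model in light-front quantisation in 3+1 dimensions, without ultraviolet cutoff and without any restriction on the number of mesons. For every coupling, it exists as a norm resolvent limit if the renormalised mass parameter exceeds a threshold. Below this threshold the model is unstable. Throughout the stable range, Tamm–Dancoff approximations converge exponentially fast. We also find the critical coupling for light mesons to leading order, and prove that the model with massless mesons is unstable at every coupling.

## 1 Introduction

We study scalar nucleons that emit and absorb scalar mesons through a local cubic interaction, quantised on a light front in 3+1 dimensions. Antinucleons are omitted, which is called the quenched approximation. The eigenvalue problem for the invariant mass is then an infinite system of integral equations, one for each number of mesons. In the light-front Tamm–Dancoff method of Perry, Harindranath and Wilson [PHW90, PH91], one keeps finitely many of these equations and removes the ultraviolet divergences by counterterms that depend on the Fock sector.

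The method presupposes that its results converge as more sectors are included. The quenched scalar Yukawa model is a standard test of this assumption [Hi16, KMS08]. Li, Karmanov, Maris and Vary [LKMV15] solved it numerically with up to three mesons and observed convergence at moderate couplings. To our knowledge, neither convergence nor the existence of a renormalised, untruncated operator has been proved.

Stability is part of this problem, since a cubic interaction with pair creation has no ground state [Ba60]. Gross, Şavklı and Tjon [GST01] argued, from estimates on product states, that the theory without pairs is stable in a finite range of couplings. They expected instability beyond that range, but pointed out that their argument does not prove it. Rosenfelder and Schreiber [RS02] argued that the covariant quenched theory, which retains Z-graphs, is unstable at all couplings. The model considered here has no Z-graphs.

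For equal-time models with a conserved number of sources there is a rigorous theory, going back to Nelson [Ne64] and Eckmann [Ec70]. More recent constructions [LS19, Sc19, La22] use the interior-boundary conditions of Teufel and Tumulka [TT21]. These results do not apply on the light front. As the longitudinal momentum $p^+$ of a nucleon tends to zero, the interaction and the counterterm grow like $1/p^+$, just as the free energy does. They are therefore not small perturbations at high energy, and the estimates have to be uniform in the number of mesons.

In this article we prove such estimates. We use them to construct the model, to locate its stability threshold and to prove convergence of the truncations.

### 1.1 Nucleons and mesons on the light front

Momenta are points $k=(k^+,\mathbf k)$ of $\mathbb M=(0,\infty)\times\mathbb R^2$. We fix the number $A\ge1$ of nucleons and write $P=(p_1,\dots,p_A)$ for their momenta and $K=(k_1,\dots,k_n)$ for those of the mesons. Let $\mathbb M_n\subset\mathbb M^{A+n}$ be the set where the total momentum is $(1,\mathbf 0)$. It carries the measure obtained by eliminating one variable, which is a unit point mass if $A+n=1$. The Hilbert space is

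$$\mathscr H=\bigoplus_{n\ge0}\mathscr H^{(n)},\qquad \mathscr H^{(n)}=L^2_{\rm sym}(\mathbb M_n),$$

with symmetry in the meson variables. The meson number operator is $\mathcal N$. For a multiplication operator $F\ge0$ we write $F[\psi]=\|F^{1/2}\psi\|^2$.

Given the meson mass $\mu>0$, set

$$\omega(k)=\frac{\mathbf k^2+\mu^2}{k^+},\qquad \Omega=\sum_{j}\omega(k_j),\qquad W=\sum_{i}\frac1{p_i^+},\qquad L_0=\sum_{i}\frac{\mathbf p_i^2}{p_i^+}+\Omega .$$

We use the reference operator $L=L_0+\lambda W$ with an auxiliary parameter $\lambda>0$. Its form domain $\mathscr X$ does not depend on $\lambda$ or $\mu$.

When a nucleon of momentum $p=q+k$ emits a meson $k$, we set $x=k^+/p^+$ and $\kappa=\mathbf k-x\mathbf p$. The vertex and its regularisation are

$$v(q,k)=(\pi p^+q^+k^+)^{-1/2},\qquad v_\Lambda=v\,\mathbb 1_{\{|\kappa|\le\Lambda\}},\qquad v_\infty=v .$$

For a vertex function $u\geq0$ and $\psi\in\mathscr H^{(n)}$, let

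$$a^*(u)\psi=\frac1{\sqrt{n+1}}\sum_{i=1}^A\sum_{j=1}^{n+1}\psi^u_{ij},\qquad \psi_{ij}^u(Q,K)=u(q_i,k_j)\,\psi(Q+e_ik_j,\hat K_j). \tag{1}$$

Here $e_ik_j$ adds $k_j$ to the $i$-th entry, and $\hat K_j$ omits $k_j$. The squared mass operator with cutoff $\Lambda\ge\mu$ is given by the form

$$h_\Lambda[\psi]=L_0[\psi]+m_0^2\,W[\psi]-2g\,\mathrm{Re}\langle\psi,a^*(v_\Lambda)\psi\rangle,\qquad\psi\in\mathscr X. \tag{2}$$

The coupling $g>0$ is $g_0/4\pi$, where $g_0$ is the coupling in the Lagrangian of [LKMV15]. Lemma 2.2 below shows that (2) is finite on $\mathscr X$. We choose the bare mass as

$$m_0^2=b+g^2\ln(\Lambda^2/\mu^2),\qquad b\in\mathbb R,$$

and then write $h_{\Lambda,b}$. The model has the kinematical symmetries of the light front. We make no claim about full Lorentz invariance.

### 1.2 A mass operator without cutoffs

Let $G=gL^{-1}a^*(v)$. Our first result gives the renormalised operator at any coupling.

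**Theorem 1.1.** *For all $A\ge1$ and $g,\mu>0$ there is $b_c\in\mathbb R$ with the following properties.*

1. *If $b>b_c$, then $h_{\Lambda,b}$ is closed and strictly positive for large $\Lambda$. The associated operators satisfy*
$$\|H_{\Lambda,b}^{-1}-H_b^{-1}\|=O(\Lambda^{-1/8})$$
*for a strictly positive self-adjoint operator $H_b$. For every sufficiently large $\lambda$,*
$$D(H_b^{1/2})=\{\psi\in D(W^{1/2}):\psi-G\psi\in\mathscr X\}.$$
2. *If $b<b_c$, then $h_{\Lambda,b}$ is unbounded from below for all large $\Lambda$.*

Let $\Pi_N$ be the projection onto $\mathcal N\le N$, with $N\geq1$. The Tamm–Dancoff form is the restriction of (2) to $\Pi_N\mathscr X$, with sector-dependent masses. On $\mathscr H^{(n)}$, $n<N$, we replace $m_0^2$ by $b_n+g^2\ln(\Lambda^2/\mu^2)$. In the top sector no meson can be emitted, and there we use a cutoff-independent value $m_{\rm top}^2$. We write $E_1(H)\le E_2(H)\le\dots$ for the min-max values of an operator $H$.

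**Theorem 1.2.** *Let $b>b_c$ and $b_0=\dots=b_{N-1}=b$. Let $m_{\rm top}$ be sufficiently large, independently of $N$. Then the truncated operators have a norm resolvent limit $H^N$ as $\Lambda\to\infty$. There is $\theta>0$ such that the following holds for every $E>0$. The operator $e^{\theta\mathcal N}\mathbb 1_{[0,E]}(H_b)$ is bounded, and for large $N$*

$$|E_j(H^N)-E_j(H_b)|\le C_Ee^{-2\theta N}\qquad\text{for all $j$ with }E_j(H_b)\le E .$$

*If $E_1(H_b)<E_2(H_b)$, then the normalised ground states, with suitable phases, converge with error $O(e^{-\theta N})$.*

In practice, the masses are often fixed recursively by an on-shell condition [PH91, KMS08]. For $A=1$ and a physical mass $M>0$, one puts $m_{\rm top}=M$ and $b_n=b_{(N-n)}$. The new parameter $b_{(N)}$ is determined by $E_1(H^N)=M^2$. We prove convergence of this recursion at small coupling.

**Theorem 1.3.** *Let $A=1$ and $M,\mu>0$, and let $g$ be sufficiently small. Then the on-shell recursion has a unique solution, and $b_{(N)}=b+O(2^{-N})$ for some $b>b_c$. The number $M^2$ is the lowest point of the spectrum of $H_b$ and is a simple isolated eigenvalue. The conclusions of Theorem 1.2 hold for this sequence of truncations.*

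The scheme of [KMS08, LKMV15] also makes a finite, sector-dependent adjustment of the coupling. We do not treat this adjustment.

Our last theorem locates the threshold. Its second statement concerns the massless mesons of the Wick–Cutkosky model [Wi54, Cu54].

**Theorem 1.4.** *Let $\ell=\ln(1+g^2/\mu^2)$. There is a constant $C$, depending only on $A$, such that*

$$-g^2\big(C+\ln(1+\ell)\big)\le b_c-(A-1)g^2\ell\le C(g^2+\mu^2).$$

*For $\mu=0$, the form (2) is unbounded from below for all $g,\Lambda>0$ and all $m_0^2\in\mathbb R$.*

To express this in the usual variables, define the one-loop on-shell mass $m$ and the coupling $\alpha$ by

$$m_0^2=m^2+g^2\int_0^1\ln\frac{\Lambda^2}{x^2m^2+(1-x)\mu^2}\,dx,\qquad\alpha=\frac{g_0^2}{16\pi m^2}=\frac{\pi g^2}{m^2}. \tag{3}$$

For fixed $m$ and $\mu$, let $\alpha_c$ be the infimum of the couplings $\alpha$ with $b<b_c$.

**Corollary 1.5.** *As $\tau=\ln(m^2/\mu^2)\to\infty$,*

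$$\alpha_c=\frac{\pi}{A\tau+O(\ln\tau)} .$$

Section 2 contains the basic estimates and the proof of Theorem 1.1. There we use the factorisation $(1-G)^*L(1-G)+T$ of Lampart and Schmidt [LS19], and their splitting of $T$ into diagonal and off-diagonal parts. The off-diagonal part is bounded by a weighted Cauchy–Schwarz inequality, a technique used in [LS19] and by Moser and Seiringer [MS17]. Section 3 treats the truncations and Section 4 the threshold.

## 2 The renormalised mass operator

For use in Section 4 we include a parameter $\rho\ge0$. Throughout this section, the vertex functions are multiplied by $\mathbb 1_{\{|\mathbf k|\ge\rho\}}$, and the sum $\Omega$ in $L$ runs only over mesons with $|\mathbf k_j|\ge\rho$. The model itself has $\rho=0$. We assume

$$\sigma:=\mu^2+\rho^2\le\lambda\le\Lambda^2\le\infty,\qquad\text{and set}\qquad\gamma=\frac{g^2}{\lambda}\Big(1+\ln\frac\lambda\sigma\Big).$$

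In Sections 2.1 and 2.2, constants $C$ depend only on $A$.

For $0\le s\le1$, let $\mathscr X_s$ be the weighted $L^2$-space with norm

$$\|\psi\|_s^2=\big((\lambda W)^{1-s}L^s\big)[\psi].$$

These norms increase with $s$, because $L\ge\lambda W$. Moreover, $\|\psi\|_0^2\ge\lambda\|\psi\|^2$ and $\|\psi\|_{1/4}^2\le\|\psi\|_0\|\psi\|_{1/2}$. For $\rho=0$ we have $\mathscr X_1=\mathscr X$.

### 2.1 The operator $G$

Fix a configuration $(P,K)$ and let the nucleon $p=p_i$ emit a meson $k$, so that its new momentum is $q=p-k$. We write $L,W,\Omega$ for the values before the emission and $L',W'$ for those after it. Put $\nu(p)=(\mathbf p^2+\lambda)/p^+$ and $y=p^+L/\lambda\ge1$. From

$$\nu(q)+\omega(k)=\frac1{p^+}\Big(\mathbf p^2+\frac{\kappa^2+\lambda}{1-x}+\frac{\kappa^2+\mu^2}{x}\Big)$$

we obtain

$$L'=\frac{\kappa^2+\Delta}{p^+x(1-x)},\qquad\Delta=x\lambda+(1-x)\mu^2+x(1-x)\lambda(y-1). \tag{4}$$

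We will also use

$$x\lambda\le\Delta\le\lambda y,\qquad W'\le\frac W{1-x},\qquad v^2\,dk=\frac{dx}{(p^+)^2x(1-x)}\,\frac{d\mathbf k}\pi. \tag{5}$$

Let $\Phi_{ij}\geq0$ be functions on $\mathbb M_{n+1}$ that are covariant under permutations of the mesons. Symmetry and the substitution $p_i=q_i+k_j$ give

$$\frac1{n+1}\sum_j\int\Phi_{ij}|\psi^u_{ij}|^2=\int_{\mathbb M_n}|\psi(P,K)|^2\int_{k^+<p_i^+}u(p_i-k,k)^2\,\Phi_{i,n+1}(P-e_ik,K,k)\,dk . \tag{6}$$

To prove bounds and convergence together, we consider the two cases

$$(u,\epsilon)=(v_\Lambda,0)\qquad\text{and}\qquad(u,\epsilon)=(v-v_\Lambda,\tfrac18).$$

In both cases

$$u^2\le v^2\,\big((\kappa^2+\Delta)/\Lambda^2\big)^\epsilon. \tag{7}$$

Let $G_\Lambda=gL^{-1}a^*(v_\Lambda)$, so that $G_\infty=G$.

**Lemma 2.1.** *We have*

$$\|G_\Lambda\psi\|_{1/2}^2\le C\gamma\|\psi\|_0^2,\qquad\|(G-G_\Lambda)\psi\|_{1/2}^2\le C\gamma(\lambda/\Lambda^2)^{1/8}\|\psi\|_0^2 .$$

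*Proof.* It suffices to consider $\psi\in\mathscr H^{(n)}$. The Cauchy–Schwarz inequality with the weights $\omega(k_j)$ gives

$$\Big|\sum_{i,j}\psi_{ij}^u\Big|^2\le A\sum_{i,j}|\psi^u_{ij}|^2\Big(1+\frac{\Omega(\hat K_j)}{\omega(k_j)}\Big). \tag{8}$$

By (4) and (5), and since $1/p^+\le W$,

$$(W')^{1/2}(L')^{-3/2}v^2\,dk\le W\,\frac{x^{1/2}\,dx}{(\kappa^2+\Delta)^{3/2}}\,\frac{d\mathbf k}\pi .$$

Using (6) and (7), we find

$$\|gL^{-1}a^*(u)\psi\|_{1/2}^2\le\frac{Ag^2\lambda^{1/2}}{\Lambda^{2\epsilon}}\sum_i\int W|\psi|^2\int_0^1x^{1/2}dx\int_{|\mathbf k|\ge\rho}\frac{1+\Omega/\omega(k)}{(\kappa^2+\Delta)^{3/2-\epsilon}}\,\frac{d\mathbf k}\pi .$$

The first term of the numerator contributes at most $3\lambda^{\epsilon-1/2}$ to the integral over $x$ and $\mathbf k$, because $\Delta\ge x\lambda$. By Lemma A.1(a) with $r=\frac32-\epsilon$, the second contributes at most

$$3\int_\lambda^\infty B^{\epsilon-3/2}\Big(1+\ln\frac B\sigma\Big)dB\le C\lambda^{\epsilon-1/2}\Big(1+\ln\frac\lambda\sigma\Big).$$

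This proves both bounds. ∎

### 2.2 The form $T$

For $\Lambda<\infty$, define

$$T_\Lambda[\psi]=g^2\ln(\Lambda^2/\lambda)\,W[\psi]-L[G_\Lambda\psi].$$

This form preserves the number of mesons.

**Lemma 2.2.** *For $\psi\in\mathscr X_{1/4}$ and $\Lambda<\infty$ we have $G_\Lambda\psi\in\mathscr X_1$ and*

$$|T_\Lambda[\psi]|\le C\gamma\|\psi\|_{1/4}^2 .$$

*If $\rho=0$, there is a Hermitian form $T=T_\infty$ on $\mathscr X_{1/4}$ with*

$$|T[\psi]-T_\Lambda[\psi]|\le C\gamma(\lambda/\Lambda^2)^{1/16}\|\psi\|_{1/4}^2 .$$

*Proof.* Let $\psi\in\mathscr H^{(n)}$. Insert (1) into $L[G_\Lambda\psi]$ and expand the square. We treat separately the diagonal terms, with $(i,j)=(i',j')$, and the remaining terms. We will use

$$y^{1/4}/p^+\le\lambda^{-1}(\lambda W)^{3/4}L^{1/4}. \tag{9}$$

By (4)–(6), the diagonal terms together with the counterterm are multiplication by

$$g^2\sum_i\frac1{p_i^+}\int_0^1\Big(\ln\frac\Delta\lambda-\ln\Big(1+\frac\Delta{\Lambda^2}\Big)+r_\rho\Big)dx .$$

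The term $r_\rho$ accounts for the omitted disc $|\mathbf k|<\rho$. It vanishes for $\rho=0$, and in general

$$0\le r_\rho\le\int_0^{\rho^2}\frac{dt}{t+x\lambda}\le\ln(1+1/x).$$

By (5), the integral over $x$ is bounded in modulus by $Cy^{1/4}$, and its second term is bounded by $4(\lambda y/\Lambda^2)^{1/4}$. In view of (9), the diagonal part has the asserted properties. For $\rho=0$ its limit is $g^2\sum_i(p_i^+)^{-1}\int_0^1\ln(\Delta/\lambda)\,dx$.

The off-diagonal part is $-g^2O(v_\Lambda,v_\Lambda)$, where

$$O(u,\tilde u)=\frac1{n+1}\sum_{(i,j)\ne(i',j')}\int\frac{\overline{\psi^u_{ij}}\,\psi^{\tilde u}_{i'j'}}{L'} .$$

Only indices with $|\mathbf k_j|,|\mathbf k_{j'}|\ge\rho$ contribute. To the ordered pair $(i,j),(i',j')$ we assign the weight

$$\frac{\omega(k_{j'})}{\omega(k_j)}\quad\text{if }j\ne j',\qquad\Big(\frac{\nu(q_{i'})}{\nu(q_i)}\Big)^{1/4}\quad\text{if }j=j' .$$

Exchanging the two pairs inverts the weight. For $i'\ne i$, the energy $\nu(q_{i'})$ is unchanged by the emission from nucleon $i$, so it is at most $L$. The Cauchy–Schwarz inequality and (6) thus show that the integrals converge absolutely, with $|O(u,\tilde u)|^2\le S(u)S(\tilde u)$ and

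$$S(u)=A\sum_i\int|\psi|^2\int\frac{u^2}{L'}\Big(\frac\Omega{\omega(k)}+\Big(\frac L{\nu(q)}\Big)^{1/4}\Big)dk .$$

Now $L/\nu(q)\le y/(1+\mathbf q^2/\lambda)$ and

$$\frac{v^2\,dk}{L'}=\frac{dx}{p^+(\kappa^2+\Delta)}\,\frac{d\mathbf k}\pi .$$

Apply (7) and both parts of Lemma A.1 with $r=1-\epsilon$. The integral over $k$ is then at most

$$\frac C{p^+\Lambda^{2\epsilon}}\Big(\int_\lambda^{\lambda y}B^{\epsilon-1}\Big(1+\ln\frac B\sigma\Big)dB+\lambda^\epsilon y^{1/4}\Big)\le C\Big(\frac\lambda{\Lambda^2}\Big)^\epsilon\Big(1+\ln\frac\lambda\sigma\Big)\frac{y^{1/4}}{p^+}.$$

With (9), this gives $g^2S(u)\le C\gamma(\lambda/\Lambda^2)^\epsilon\|\psi\|_{1/4}^2$. We define the off-diagonal part of $T$ as $-g^2O(v,v)$. The convergence follows from

$$O(v,v)-O(v_\Lambda,v_\Lambda)=O(v-v_\Lambda,v)+O(v_\Lambda,v-v_\Lambda).\qquad∎$$

Fix $\gamma_0\in(0,1]$ such that $C\gamma_0\le\frac1{16}$ for the constants in both lemmas. If $\gamma\le\gamma_0$, then $G_\Lambda$ has norm at most $\frac14$ from $\mathscr X_0$ to $\mathscr X_{1/2}$. Hence

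$$J_\Lambda=(1-G_\Lambda)^{-1}=\sum_{n\ge0}G_\Lambda^n$$

has norm at most $\frac43$ on both spaces, and

$$|T_\Lambda[J_\Lambda\eta]|\le\tfrac19L[\eta]. \tag{10}$$

For finite $\Lambda$, the operator $G_\Lambda$ is bounded from $\mathscr X_{1/2}$ to $\mathscr X_1$, so $J_\Lambda$ is also an automorphism of $\mathscr X_1$. Completing the square, we obtain for $\psi=J_\Lambda\eta\in\mathscr X_1$

$$L[\psi]-2g\,\mathrm{Re}\langle\psi,a^*(v_\Lambda)\psi\rangle+g^2\ln(\Lambda^2/\lambda)W[\psi]=L[\eta]+T_\Lambda[\psi]\ge\tfrac89L[\eta]. \tag{11}$$

### 2.3 Proof of Theorem 1.1

Now let $\rho=0$. We first explain why a negative value of the form forces instability.

Let $\tilde h_\Lambda$ be the expression (2) on the space

$$\tilde{\mathscr H}=L^2(\mathbb M^A)\otimes\Gamma(L^2(\mathbb M)),$$

where $\Gamma$ denotes the bosonic Fock space. On this space the total momentum $Z=(Z^+,\mathbf Z)$ is arbitrary. The proofs of Lemmas 2.1 and 2.2 do not use the value of $Z$. These lemmas and (11) therefore also hold without the momentum constraint.

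**Lemma 2.3.** *If $h_\Lambda$ or $\tilde h_\Lambda$ takes a negative value, then $h_\Lambda$ is unbounded from below.*

*Proof.* The boost $(p^+,\mathbf p)\mapsto(Z^+p^+,\mathbf p+p^+\mathbf Z)$, applied to all particles, preserves $x$ and $\kappa$. It identifies the fibre of $\tilde{\mathscr H}$ at $Z$ with $\mathscr H$, and the fibre of $\tilde h_\Lambda$ with $(h_\Lambda+\mathbf Z^2)/Z^+$. In either case there is thus a normalised $\psi\in\mathscr X$ with $h_\Lambda[\psi]<0$.

Consider the vectors of $\mathscr H$ supported where some meson has $k^+>\frac12$. This meson is unique. Deleting it identifies this subspace unitarily with the part of $\tilde{\mathscr H}$ where $Z^+<\frac12$. Emission of the distinguished meson does not contribute to the form on this subspace, since the initial configuration would contain no meson with $k^+>\frac12$.

Let $f$ be normalised and compactly supported in $\{0<Z^+<\frac12\}$. The vector with fibres $f(Z)\psi$ then corresponds to a normalised element of $\mathscr X$ on which $h_\Lambda$ equals

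$$\int|f(Z)|^2\Big(\frac{h_\Lambda[\psi]+\mathbf Z^2}{Z^+}+\frac{\mathbf Z^2+\mu^2}{1-Z^+}\Big)dZ .$$

This tends to $-\infty$ as the support of $f$ shrinks towards $Z=0$. ∎

Choose $\lambda\geq\mu^2$ so large that $\gamma\le\gamma_0$, and write $J=J_\infty$. For $\Lambda\le\infty$ and $\eta\in\mathscr X$, set

$$\hat h_{\Lambda,b}[\eta]=L[\eta]+T_\Lambda[J_\Lambda\eta]+\beta W[J_\Lambda\eta],\qquad\beta=b+g^2\ln(\lambda/\mu^2)-\lambda. \tag{12}$$

By (11), $h_{\Lambda,b}[J_\Lambda\eta]=\hat h_{\Lambda,b}[\eta]$ for finite $\Lambda$. By Lemmas 2.1 and 2.2, the forms (12) are bounded on $\mathscr X$. They converge in norm to $\hat h_b:=\hat h_{\infty,b}$ at the rate $\Lambda^{-1/8}$.

The form $\hat h_b$ increases with $b$. It is at least $\frac89L$ for $\beta\ge0$, by (10), and it takes negative values for very negative $b$. Hence

$$b_c:=\min\{b:\hat h_b\ge0\}$$

is finite. If $b<b_c$, then $\hat h_{\Lambda,b}$ takes a negative value for all large $\Lambda$. Lemma 2.3 gives the second statement of the theorem.

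Let $b>b_c$. If $\beta<0$, then $\hat h_b$ is a convex combination of $\hat h_{b_c}$ and the form with $\beta=0$, with a non-zero coefficient of the latter. In every case there is therefore $c>0$ with $\hat h_{\Lambda,b}\ge cL$ for all large $\Lambda\le\infty$.

The operator $J_\Lambda:\mathscr X\to\mathscr H$ is bounded and injective. Its range is dense, since $J_\Lambda$ is an automorphism of $\mathscr X_{1/2}$. Thus $J_\Lambda\eta\mapsto\hat h_{\Lambda,b}[\eta]$ is a densely defined, closed and strictly positive form on $\mathscr H$. For $\Lambda=\infty$ it defines $H_b$.

If $\hat H_{\Lambda,b}:\mathscr X\to\mathscr X'$ represents (12), then

$$H_{\Lambda,b}^{-1}=J_\Lambda\hat H_{\Lambda,b}^{-1}J_\Lambda^* .$$

Each factor converges in norm at the rate $\Lambda^{-1/8}$. The form domain $J\mathscr X$ of $H_b$ is the stated set, because $1-G$ is invertible on $\mathscr X_0=D(W^{1/2})$. Finally, $h_{\Lambda,b}$ does not involve $\lambda$, so neither $b_c$ nor $H_b$ depends on it. ∎

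## 3 Fock space truncations

In this section $\rho=0$ and $\gamma\le\gamma_0$. Constants may depend on the parameters of the model, but not on $N$.

For $\psi\in\Pi_N\mathscr X$, only $\Pi_{N-1}\psi$ can emit a meson. We therefore complete the square with $\eta=\psi-G_\Lambda\Pi_{N-1}\psi$. Since $G_\Lambda$ raises the meson number, this is equivalent to $\psi=\Pi_NJ_\Lambda\eta$. As $\Lambda\to\infty$, the truncated form, expressed in terms of $\eta\in\Pi_N\mathscr X$, converges in norm to

$$\hat h^N[\eta]=L[\eta]+T[\Pi_{N-1}J\eta]+\sum_{n=0}^N\beta_nW[(J\eta)^{(n)}]. \tag{13}$$

Here $\beta_n$ is related to $b_n$ as in (12) for $n<N$, and $\beta_N=m_{\rm top}^2-\lambda$.

If $\hat h^N\ge cL$, the argument of Section 2.3 gives the norm resolvent limit $H^N$. Its form is $J_N\eta\mapsto\hat h^N[\eta]$, with $J_N=\Pi_NJ$. The value $N=\infty$ will stand for $\hat h_b$, $H_b$ and $J$.

### 3.1 Exponential decay and convergence

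**Condition 3.1.** There are $c,C,\theta_0>0$ such that $\hat h^N\ge cL$ for all $N\le\infty$, and $|\beta_n-\beta|\le Ce^{-\theta_0(N-n)}$ for $0\le n\le N<\infty$.

The next lemma applies the method of exponential weights [CT73] to the meson number.

**Lemma 3.2.** *Assume Condition 3.1 and let $\theta>0$ be small enough. For every $E>0$ there is $C_E$ such that, for all $N\le\infty$ and all $\psi=J_N\eta$ in the range of $\chi=\mathbb 1_{[0,E]}(H^N)$,*

$$\|e^{\theta\mathcal N}\eta\|_1+\|e^{\theta\mathcal N}J\eta\|_{1/2}\le C_E\|\psi\| .$$

*Proof.* Write $\hat h^N[\eta]=L[\eta]+R[J_N\eta]$. The form $R$ preserves the meson number and is bounded on $\mathscr X_{1/2}$, uniformly in $N$.

Let $F=e^{\theta\min(\mathcal N,n_1)}$. On each sector, conjugation by $F^{\pm1}$ multiplies $G$ by $1$ or by $e^{\pm\theta}$. Hence $J^\pm=F^{\pm1}J_NF^{\mp1}$ differs from $J_N$ by $O(\theta)$ in norm on $\mathscr X_{1/2}$, uniformly in $N$ and $n_1$.

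For $\psi=J_N\eta\in D(H^N)$ and $\xi=F\eta$ we have

$$\langle J^-\xi,FH^N\psi\rangle=\hat h^N(F^2\eta,\eta)=L[\xi]+R(J^-\xi,J^+\xi). \tag{14}$$

For small $\theta$, the real part of the right-hand side is at least $\frac c2L[\xi]$. Therefore

$$\|F\psi\|_{1/2}\le C\|F\eta\|_1\le C'\|FH^N\psi\|. \tag{15}$$

Since $\sum_jk_j^+\le1$, we have $L\ge\mu^2\mathcal N^2$. Together with $W\ge1$, this gives $\|\mathcal N^{1/2}\phi\|\le C\|\phi\|_{1/2}$. As $H^N\chi=\chi H^N\chi$ has norm at most $E$, inequality (15) implies $\|\mathcal N^{1/2}F\chi\|\le CE\|F\chi\|$. For any $n_0\ge1$ it follows that

$$\|F\chi\|\le e^{\theta n_0}+CEn_0^{-1/2}\|F\chi\| .$$

Choosing $n_0\ge(2CE)^2$ bounds $\|F\chi\|$ independently of $N$ and $n_1$. We insert this in (15) and let $n_1\to\infty$ to obtain the bound on $\eta$. The bound on $J\eta$ follows because $e^{\theta\mathcal N}Je^{-\theta\mathcal N}=(1-e^\theta G)^{-1}$ is bounded on $\mathscr X_{1/2}$. ∎

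**Proposition 3.3.** *Condition 3.1 implies the conclusions of Theorem 1.2.*

*Proof.* Take $\theta\le\theta_0/2$ as in Lemma 3.2. That lemma gives the boundedness of $e^{\theta\mathcal N}\mathbb 1_{[0,E]}(H_b)$.

Since $J_N\Pi_N=J_N$, we have for all $\eta\in\mathscr X$

$$\begin{aligned}\hat h_b[\eta]-\hat h^N[\Pi_N\eta]={}&L[(1-\Pi_N)\eta]+T[(1-\Pi_{N-1})J\eta]\\&+\beta W[(1-\Pi_N)J\eta]+\sum_{n\le N}(\beta-\beta_n)W[(J\eta)^{(n)}].\end{aligned} \tag{16}$$

Suppose $\eta$ corresponds to a normalised vector in the spectral subspace for $[0,E+2]$ of either $H_b$ or $H^N$. By Lemma 3.2, both (16) and $\|J\eta\|^2-\|J_N\eta\|^2$ are then $O(e^{-2\theta N})$.

For $0<\delta<1$, choose a $j$-dimensional subspace of the spectral subspace of $H_b$ for $[0,E_j(H_b)+\delta]$. For large $N$, its image under $\Pi_N$ is a $j$-dimensional trial space for $H^N$. Letting $\delta\to0$ gives

$$E_j(H^N)\le E_j(H_b)+C_Ee^{-2\theta N}.$$

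The reverse inequality follows in the same way, by mapping a spectral subspace of $H^N$ into the form domain of $H_b$ with $J_N\eta\mapsto J\eta$.

Finally, let $E_1(H_b)<E_2(H_b)$ and let $\psi$ be the ground state. The gap $E_2(H^N)-E_1(H^N)$ is bounded below for large $N$. The Rayleigh quotient of $\Pi_N\psi$ exceeds $E_1(H^N)$ by $O(e^{-2\theta N})$. Hence the component of $\Pi_N\psi$ orthogonal to the ground state of $H^N$ has norm $O(e^{-\theta N})$. The same bound holds for $(1-\Pi_N)\psi$. ∎

### 3.2 Proof of Theorem 1.2

We have $\beta_n=\beta$ for $n<N$, so only the lower bound in Condition 3.1 remains to be checked. We know that $\hat h_b\ge cL$.

Let $\eta\in\Pi_N\mathscr X$ and $\phi=(J\eta)^{(N)}$. Then $(1-\Pi_{N-1})J\eta=J\phi$, and

$$\hat h^N[\eta]=\hat h_b[\eta]+\beta_NW[\phi]-T[J\phi]-\beta W[J\phi].$$

We have $\|J\phi\|_0\le\frac43\|\phi\|_0$ and $\|J\phi\|_{1/2}\le\|J\eta\|_{1/2}\le\frac43\|\eta\|_1$. Lemma 2.2 therefore gives

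$$|T[J\phi]|+|\beta|W[J\phi]\le\tfrac19\|\phi\|_0\|\eta\|_1+2|\beta|W[\phi]\le\tfrac c2L[\eta]+CW[\phi].$$

If $m_{\rm top}^2\ge\lambda+C$, then $\hat h^N\ge\frac c2L$ for all $N$. Proposition 3.3 completes the proof. ∎

### 3.3 Proof of Theorem 1.3

Let $\lambda=\max(M^2,\mu^2)$ and $\beta_*=M^2-\lambda$. Then $G=O(g)$ and $T=O(g^2)$. Constants in this proof depend only on $M$ and $\mu$.

Consider parameters with $|\beta_n-\beta_*|\le g$ for all $n$. For $N=\infty$ we take them all equal. For small $g$ we have

$$\hat h^N\ge(M^2/\lambda-Cg)L\ge cL .$$

The form

$$q^N[\eta]=\hat h^N[\eta]-M^2\|J_N\eta\|^2$$

differs by $O(g)$, in norm on $\Pi_N\mathscr X$, from $L_0+M^2(W-1)$. The latter vanishes on $\mathscr H^{(0)}=\mathbb C\eta_0$, where $\eta_0=1$. On the other sectors it is at least $cL$, because there $L_0+M^2W\ge(M+\mu)^2$.

Hence $q^N$ has a unique minimiser $\eta=\eta_0+\zeta$ subject to $\zeta^{(0)}=0$. The parameter $\beta_0$ enters only through $\beta_0|\eta^{(0)}|^2$, so the minimum has the form

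$$\beta_0-\beta_*+\Sigma_N(\beta_1,\dots,\beta_N).$$

The equality $E_1(H^N)=M^2$ holds exactly when this number is zero. In that case $E_2(H^N)>M^2$, since $q^N\geq cL$ on a subspace of codimension one.

For $\beta_0=\beta_*$ we have $q^N[\eta_0]=O(g^2)$ and $q^N(\zeta,\eta_0)=O(g)\|\zeta\|_1$. Consequently, $|\Sigma_N|\le Cg^2$.

Next, let $F=2^{\min(\mathcal N,n_1)}$. The conjugated operators $J^\pm$ are now $\Pi_N+O(g)$. The minimiser satisfies

$$q^N(F^2\zeta,\zeta)=-q^N(F^2\zeta,\eta_0).$$

Computing as in (14), the left-hand side has real part at least $c\|F\zeta\|_1^2$, and the right-hand side is $O(g)\|F\zeta\|_1$. Letting $n_1\to\infty$, we obtain

$$\|2^{\mathcal N}\zeta\|_1+\|2^{\mathcal N}(J\eta-\eta_0)\|_{1/2}\le Cg .$$

We use each minimiser, projected by $\Pi_N$ if necessary, as a trial vector for the other problem. Identity (16) then gives, for $1\le N\le\infty$,

$$|\Sigma_N(\beta_1,\dots,\beta_N)-\Sigma_\infty(\beta,\beta,\dots)|\le C_1g^2\Big(4^{-N}+\sum_{n=1}^N4^{-n}|\beta_n-\beta|\Big). \tag{17}$$

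We choose $C_1$ so that also $|\Sigma_N|\le C_1g^2$.

For small $g$, the map $\beta\mapsto\beta_*-\Sigma_\infty(\beta,\beta,\dots)$ is thus a contraction of $[\beta_*-g,\beta_*+g]$. Let $\beta$ be its fixed point and $b$ the corresponding parameter. Since $\hat h_b\ge cL$, we have $b>b_c$. Moreover, $E_1(H_b)=M^2<E_2(H_b)$.

The on-shell recursion is

$$\beta_{(0)}=\beta_*,\qquad\beta_{(N)}=\beta_*-\Sigma_N(\beta_{(N-1)},\dots,\beta_{(0)}),$$

and it stays in the same interval. By (17), the distances $d_N=|\beta_{(N)}-\beta|$ satisfy

$$d_0\le C_1g^2,\qquad d_N\le C_1g^2\Big(4^{-N}+\sum_{n=1}^N4^{-n}d_{N-n}\Big).$$

If $2C_1g^2\le1$, induction gives $d_N\le2C_1g^22^{-N}$. Condition 3.1 is therefore satisfied, and Proposition 3.3 applies. ∎

## 4 The stability threshold

In this section constants depend only on $A$. We divide the mesons into soft ones, with $|\mathbf k|<\rho$, and hard ones. Section 2 controls the hard mesons. The soft ones produce the dependence on $\ln\mu$.

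### 4.1 Soft mesons

The next lemma rests on a second-quantised form of a sharp inequality for Toeplitz operators on the Hardy space, see [GL24, Po11]. In the main term we estimate the creation operator, since the usual bound on the annihilation operator diverges at $x=1$.

**Lemma 4.1.** *Let $0\le u\le v\,\mathbb 1_{\{|\mathbf k|<g\}}$, and let $\Omega_<$ be the sum of $\omega(k_j)$ over the mesons with $|\mathbf k_j|<g$. Then*

$$2g|\langle\psi,a^*(u)\psi\rangle|\le\Omega_<[\psi]+g^2(A\ell+3A+2)\,W[\psi].$$

*Proof.* Let $a_i^*$ be the part of (1) with a fixed nucleon index $i$. Set

$$X^2=(1/p_i^+)[\psi],\qquad Y^2=\Omega_<[\psi],\qquad\bar\ell=1+\ell,\qquad\delta=1/(2\bar\ell).$$

Split $u=u_1+u_2$ according to $x\ge\delta^2$ and $x<\delta^2$. Note that

$$\int_{|\mathbf k|<g}\frac1{\mathbf k^2+\mu^2}\,\frac{d\mathbf k}\pi=\ell,\qquad q^+v^2\,dk=\frac{dx}{p^+x}\,\frac{d\mathbf k}\pi .$$

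We apply (8) with a single nucleon index and with $\Omega_<$ in place of $\Omega$. By (6),

$$\|(p_i^+)^{1/2}a_i^*(u_1)\psi\|^2\le g^2\ln(\delta^{-2})X^2+\ell Y^2\le\bar\ell\,(Y^2+2g^2X^2).$$

Hence

$$2g|\langle\psi,a_i^*(u_1)\psi\rangle|\le\frac{A\bar\ell}{1-\delta}\,g^2X^2+\frac{1-\delta}A(Y^2+2g^2X^2).$$

For the second part, (5) gives

$$\int\frac{u_2^2}\omega\,dk\le\frac\ell{p^+}\int_0^{\delta^2}\frac{dx}{1-x}\le\frac\delta{p^+}.$$

By symmetry and the Cauchy–Schwarz inequality in the emitted momentum,

$$2g|\langle\psi,a_i^*(u_2)\psi\rangle|\le2g\sqrt\delta\,XY\le\frac\delta AY^2+Ag^2X^2 .$$

We add the two bounds, use $\bar\ell/(1-\delta)\le\ell+2$, and sum over $i$. ∎

### 4.2 Proof of Theorem 1.4

**The upper bound on $b_c$.** Take $\rho=g$ and $\lambda=c_1(g^2+\mu^2)$, with $c_1\ge1$ so large that $(1+\ln c_1)/c_1\le\gamma_0$. Apply (11) to the hard mesons and Lemma 4.1 to the soft ones. For $\Lambda^2\ge\lambda$ this gives

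$$h_{\Lambda,b}\ge\Big(b+g^2\ln(\lambda/\mu^2)-\lambda-g^2(A\ell+3A+2)\Big)W .$$

Since $\ln(\lambda/\mu^2)\ge\ell$, the form is non-negative for $b\ge(A-1)g^2\ell+C(g^2+\mu^2)$. Theorem 1.1 gives the upper bound.

**The lower bound on $b_c$.** Let $b>b_c$, so that $\tilde h_{\Lambda,b}\ge0$ for large $\Lambda$. We construct a trial vector in $\tilde{\mathscr H}$. Choose

$$\rho^2=g^2(1+\ell)/\gamma_0,\qquad\lambda=\sigma=\mu^2+\rho^2 .$$

Then $\gamma=g^2/\lambda\le\gamma_0/(1+\ell)$. In the sector without mesons, take $\eta=\varphi^{\otimes A}$ with

$$\varphi(p)=(\pi g^2)^{-1/2}\sqrt{p^+}\,e^{-p^+/2}e^{-\mathbf p^2/2g^2}.$$

The longitudinal factor of $\varphi/\sqrt{p^+}$ is the Fourier transform of an optimiser of the Gagliardo–Nirenberg inequality in [Po11]. We have

$$\|\eta\|=1,\qquad W[\eta]=A,\qquad L_0[\eta]=Ag^2 .$$

Dress $\eta$ with hard mesons by setting $\psi=J_\Lambda\eta$. The terms $G_\Lambda^n\eta$ are non-negative and lie in different sectors. Lemmas 2.1 and 2.2 give

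$$A\le W[\psi]\le A(1+C\gamma),\qquad\|\psi\|^2\le1+C\gamma,\qquad|T_\Lambda[\psi]|\le C\gamma L[\eta]\le Cg^2. \tag{18}$$

For the bound on $\|\psi\|$, note that $Z^+W\ge1$ and that $G_\Lambda$ commutes with $Z^+$. Thus

$$\|G_\Lambda^n\eta\|^2\le W[G_\Lambda^n(Z^+)^{1/2}\eta]\le(C\gamma)^nW[(Z^+)^{1/2}\eta],$$

and the last factor equals $A+2A(A-1)$.

The soft mesons couple to $\eta$ through

$$w_\Lambda(k)=A\int v_\Lambda(q,k)\varphi(q)\varphi(q+k)\,dq .$$

As $\Lambda\to\infty$, this increases to $w_\infty(k)=A(\pi k^+)^{-1/2}e^{-k^+/2}e^{-\mathbf k^2/4g^2}$. Therefore $I_\Lambda=\int_{|\mathbf k|<\rho}w_\Lambda^2/\omega\,dk$ increases to

$$I_\infty=A^2\int_0^{\rho^2}\frac{e^{-t/2g^2}}{t+\mu^2}\,dt\ge A^2\int_0^{g^2}\frac{1-t/2g^2}{t+\mu^2}\,dt\ge A^2(\ell-\tfrac12). \tag{19}$$

Factorise the Fock space into its hard and soft parts. Let $\Psi$ be the tensor product of $\psi$ with the normalised coherent state of

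$$f=\frac{g\,w_\Lambda}{\omega\|\psi\|^2}\,\mathbb 1_{\{|\mathbf k|<\rho\}} .$$

Both $f$ and $\sqrt\omega f$ are square-integrable, so $\Psi$ is an admissible trial vector. Since $\psi\ge\eta\ge0$, the soft terms of $\tilde h_{\Lambda,b}[\Psi]$ are at most

$$\|\psi\|^2\int\omega f^2\,dk-2g\int fw_\Lambda\,dk=-\frac{g^2I_\Lambda}{\|\psi\|^2}.$$

Put $z=b+g^2\ln(\lambda/\mu^2)$. By (11) and (18), the remaining terms are

$$L[\eta]+T_\Lambda[\psi]+(z-\lambda)W[\psi]\le Cg^2+zW[\psi].$$

The sum of the two contributions is non-negative. Using (18), (19) and $\gamma\ell\le1$, we find for large $\Lambda$

$$zW[\psi]\ge g^2(A^2\ell-C),\qquad\text{and hence}\qquad z\ge g^2(A\ell-C').$$

Finally, $\ln(\lambda/\mu^2)\le\ell+\ln(1+\ell)+\ln(1/\gamma_0)$. Letting $b\downarrow b_c$ proves the lower bound.

**Massless mesons.** Fix $g$, $\Lambda$ and $m_0^2$, and first let $\mu>0$. Repeat the construction without hard mesons, taking $\psi=\eta$ and $\rho=g$. This gives

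$$\tilde h_\Lambda[\Psi]=A(g^2+m_0^2)-g^2I_\Lambda .$$

We have $|\kappa|\le\Lambda$ whenever $|\mathbf k|,|\mathbf q|\le\Lambda$. Hence $w_\Lambda$ has a positive lower bound on $\{1\le k^+\le2,\ |\mathbf k|\le\min(g,\Lambda)\}$, independently of $\mu$. It follows that $I_\Lambda\to\infty$ as $\mu\to0$.

By Lemma 2.3, $h_\Lambda$ is unbounded from below for small $\mu>0$. At fixed $m_0^2$, the form (2) is increasing in $\mu$. It is therefore also unbounded from below for $\mu=0$. ∎

*Proof of Corollary 1.5.* For $m\ge\mu$, equation (3) gives

$$m^2-g^2\tau\le b\le m^2-g^2(\tau-2).$$

If $\alpha\le1$ and $\tau$ is large, then $\ell\le\tau$. The upper bound on $b_c$ implies

$$b-b_c\ge m^2-g^2(A\tau+C)-C\mu^2 .$$

This is positive for $\alpha<\pi/(A\tau+C')$.

Now let $\alpha=\pi/(A\tau-C''\ln\tau)$. Then $\tau-\ln(A\tau)\le\ell\le\tau$ for large $\tau$. The lower bound on $b_c$ implies

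$$b-b_c\le m^2-g^2(A\tau-C\ln\tau),$$

with $C$ independent of $C''$. This is negative if $C''>C$. ∎

## A Appendix

We use the Hardy–Littlewood rearrangement inequality [LL01, Thm. 3.4]. It states that $\int f_1f_2\le\int f_1^*f_2^*$ for non-negative functions vanishing at infinity, where $f^*$ is the symmetric decreasing rearrangement.

**Lemma A.1.** *With the notation of Section 2.1, the following bounds hold.*

*(a) For $\frac12\le r\le\frac32$,*

$$\int_0^1x^{r-1}dx\int_{|\mathbf k|\ge\rho}\frac{\Omega/\omega(k)}{(\kappa^2+\Delta)^r}\,\frac{d\mathbf k}\pi\le3\int_\lambda^{\lambda y}B^{-r}\Big(1+\ln\frac B\sigma\Big)dB .$$

*(b) For $\frac78\le r\le1$,*

$$\int_0^1dx\int_{\mathbb R^2}\frac1{(\kappa^2+\Delta)^r(1+\mathbf q^2/\lambda)^{1/4}}\,\frac{d\mathbf k}\pi\le C\lambda^{1-r}.$$

*Proof.* (a) Put $B=\lambda+(1-x)\lambda(y-1)$. Then $B\ge\sigma$ and $\Delta\ge xB$. Since $p^+\Omega\le\lambda(y-1)$, we also have

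$$\frac\Omega{\omega(k)}\le\frac{x\lambda(y-1)}{\mathbf k^2+\mu^2}.$$

The rearrangement of $\mathbb 1_{\{|\mathbf k|\ge\rho\}}(\mathbf k^2+\mu^2)^{-1}$ is $(\mathbf k^2+\sigma)^{-1}$. Using $t+xB\ge x(t+B)$ and splitting the integral at $t=B$, we obtain

$$\begin{aligned}\int_{|\mathbf k|\ge\rho}\frac{d\mathbf k/\pi}{(\kappa^2+\Delta)^r(\mathbf k^2+\mu^2)}&\le x^{-r}\int_0^\infty\frac{dt}{(t+B)^r(t+\sigma)}\\&\le(xB)^{-r}\Big(\ln\Big(1+\frac B\sigma\Big)+\frac1r\Big)\le3(xB)^{-r}\Big(1+\ln\frac B\sigma\Big).\end{aligned}$$

The powers of $x$ cancel, and $\lambda(y-1)\,dx=-dB$. This proves (a).

(b) By $\Delta\ge x\lambda$, rearrangement and scaling, the integral is at most

$$\lambda^{1-r}\int_0^1\int_0^\infty(t+x)^{-r}(1+t)^{-1/4}\,dt\,dx .$$

The double integral is bounded uniformly for $\frac78\le r\le1$. ∎
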